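\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\To}{\longrightarrow}
\newcommand{\dq}{/\!\!/}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{H\!H}
\newcommand{\HC}{H\!C}
\newcommand{\THH}{T\!H\!H}
\newcommand{\TC}{T\!C}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
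\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Sharp bounds for pro excision and pro cdh descent\\ in algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrow proved that ideals of commutative, Noetherian rings satisfy pro excision in algebraic $K$-theory. We determine the rate at which the obstruction disappears. For such an ideal $I$ there is a constant $c$ such that $K_n(A,B,I^{r+n+c})\to K_n(A,B,I^r)$ is zero for all $n$, $r$, $A$, and $B$. An example with $c=0$ attains this bound for every $n$ and $r$. In particular, pro excision fails for some localising invariants.

We extend the linear bound to abstract blow-ups of Noetherian schemes. When the complement of the centre is smooth, we obtain a bound which is independent of $n$ and valid for every localising invariant. We also show that pro Tor-unitality is necessary, as well as sufficient, for an arbitrary non-unital ring to satisfy pro excision. This answers a question of Morrow.

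MSC: 19D55 (primary), 19E08, 16E40, 13D07 (secondary).
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and statements of main results}

An \emph{excision situation} for a non-unital ring $I$ is a homomorphism of rings $A\to B$, both containing $I$ as an ideal, which is the identity on $I$. The failure of excision, discovered by R.~Swan \cite{Swan}, is measured by the birelative spectrum $K(A,B,I):=\fib(K(A,I)\to K(B,I))$. A.~Suslin \cite{Suslin} characterised by a Tor vanishing condition those $I$ for which this spectrum always vanishes. Following rational results of G.~Corti\~nas \cite{Cortinas}, T.~Geisser and L.~Hesselholt \cite{GH06,GH11} treated the powers of $I$. Suppose that $I$ is \emph{pro Tor-unital}, meaning that $\{\Tor_j^{\Z\ltimes I^r}(\Z,\Z)\}_r=0$ for $j>0$. They showed that $I$ then satisfies \emph{pro excision}: in every excision situation, given $n$ and $r$, the map
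\[K_n(A,B,I^s)\To K_n(A,B,I^r)\tag{$\ast$}\]
is zero for some $s\ge r$. M.~Morrow \cite[Thms.~0.2, 0.3, Cor.~0.4]{Morrow} found several equivalent forms of pro Tor-unitality, and deduced that every ideal of a commutative, Noetherian ring satisfies pro excision.

This theorem has since been generalised in several directions. M.~Land and G.~Tamme \cite{LT} proved pro excision for ring spectra and for localising invariants satisfying a connectivity condition. M.~Kerz, F.~Strunk, and Tamme \cite{KST} proved the analogue for abstract blow-ups of Noetherian schemes, known as pro cdh descent. There are versions for stacks \cite{BKRS} and for derived schemes \cite{KeST}. These theorems assert the existence of $s$. Apart from low degrees, where the birelative groups are known \cite{GW}, we are aware of no earlier general estimate for it. Our first main theorem is such an estimate, in the form of an Artin--Rees lemma.

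\begin{theorem}[See Thm.~\ref{thm_bound}]\label{intro_bound}
Let $I$ be an ideal of a commutative, Noetherian ring. There is an integer $c\ge0$ such that, in every excision situation $A\to B$ for $I$, the map
\[K_n(A,B,I^{r+n+c})\To K_n(A,B,I^r)\]
is zero for all $n\ge0$ and $r\ge1$. If $I$ is generated by a non-zero-divisor, one may take $c=0$.
\end{theorem}

The rings $A$ and $B$ need not be commutative or Noetherian, and $c$ does not depend on them. The same bound holds for topological cyclic homology. With $c+1$ in place of $c$, it holds for derived Hochschild and cyclic homology and for $\THH$.

The term $n$ in the exponent is best possible.

\begin{theorem}[See Thm.~\ref{thm_sharp}]\label{intro_sharp}
Let $B=\Q[x,u,v]/(u,v)^2$, $I=xB$, and $A=\Q+I$. For $n\ge0$ and $s\ge r\ge1$, the map $(\ast)$ is zero if and only if $s\ge r+n$.
\end{theorem}

Thus the pro spectrum $\{K(A,B,I^r)\}_r$ need not be zero, although all its pro homotopy groups are. Moreover, the localising invariant $\bigoplus_{n\ge0}\Sigma^{-n}K$ fails pro excision on $\pi_0$. The introduction of \cite{BKRS} asserts that the pro excision and pro cdh squares are cartesian in pro spectra, for arbitrary localising invariants. Theorem~\ref{intro_sharp} shows that these assertions need a further hypothesis; Theorem~\ref{intro_smooth} below provides one.

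Next we drop all hypotheses on $I$. Morrow asked \cite[Rmk.~3.13]{Morrow} whether pro excision in Hochschild homology, for constant algebras $A$ and $B$, forces $I$ to be pro Tor-unital. The answer is yes, and the same holds in $K$-theory.

\begin{theorem}[See Thm.~\ref{thm_converse}, Cor.~\ref{cor_wpr}]\label{intro_converse}
For a non-unital algebra $I$ over a commutative ring $k$, the following are equivalent:
\begin{enumerate}
\item[(i)] $I$ is pro Tor-unital.
\item[(ii)] $I$ satisfies pro excision in algebraic $K$-theory.
\item[(iii)] $I$ satisfies pro excision in derived Hochschild homology over $k$.
\end{enumerate}
A finitely generated ideal of a commutative ring has these properties if and only if it is weakly proregular.
\end{theorem}

We now turn to schemes. An \emph{abstract blow-up} consists of a proper morphism $Y\to X$ of Noetherian schemes and a closed subscheme $Z\subseteq X$ outside of which the morphism is an isomorphism. Let $Z_r$ be defined by the $r^{\rm th}$ power of the ideal of $Z$. For a localising invariant $E$, put
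\[E(X,Y,Z_r):=\fib\big(E(X,Z_r)\to E(Y,Y\times_XZ_r)\big),\]
where the fibre product is the classical one.

\begin{theorem}[Effective pro cdh descent {[Thm.~\ref{thm_blowup}(i)]}]\label{intro_blowup}
For every abstract blow-up there is an integer $c$ such that
\[K_n(X,Y,Z_s)\To K_n(X,Y,Z_r)\]
is zero for all $n\in\Z$, $r\ge1$, and $s\ge r+c\max(n,1)$.
\end{theorem}

Theorem~\ref{intro_sharp} shows that linear growth in $n$ is optimal here too. That growth is caused by singularities away from the centre.

\begin{theorem}[Uniform pro cdh descent {[Thm.~\ref{thm_blowup}(ii)]}]\label{intro_smooth}
Suppose in addition that $X$ is of finite type over a regular Noetherian ring $k$, and that $X\setminus Z$ is smooth over $k$. Then there is an integer $c$ such that the map of spectra
\[E(X,Y,Z_{r+c})\To E(X,Y,Z_r)\]
is null-homotopic for all $r\ge1$ and all localising invariants $E$ over $k$.
\end{theorem}

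This applies, for example, to a resolution of singularities of a variety over a perfect field. It implies that $E(X)$ is a direct summand of $E(Y)\times_{E(Y\times_XZ_r)}E(Z_r)$ as soon as $r>c$. Smoothness cannot be weakened to regularity (Remark~\ref{rem_limits}). We do not know whether regularity suffices for the particular invariant $E=K$.

The proofs use the Land--Tamme ring, which converts a birelative spectrum into a relative one. A cell attachment argument then kills one homotopy group of this ring at each step of a tower. For Theorem~\ref{intro_bound} we construct derived thickenings of $A/I^r$ for which each such step costs exactly one power of $I$. For Theorem~\ref{intro_smooth} we treat all the cells at once, by solving a Maurer--Cartan equation. The reduction from abstract blow-ups to affine problems follows the strategy of \cite{KST,KeST}.

\subsection*{Leitfaden}
All the proofs use Section~\ref{sec_towers}. Beyond that:
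\begin{enumerate}\itemsep0pt
\item[(i)] Thms.~\ref{intro_bound} and \ref{intro_sharp} are proved in \S\ref{sec_noeth}.
\item[(ii)] Thm.~\ref{intro_converse} is proved in \S\ref{sec_converse}, independently of \S\ref{sec_noeth}.
\item[(iii)] Thms.~\ref{intro_blowup} and \ref{intro_smooth} are proved in \S\ref{sec_blowup}, using the two lemmas at the start of \S\ref{sec_noeth}. Only Thm.~\ref{intro_smooth} needs Appendix~\ref{app}.
\end{enumerate}

\subsection*{Notation, etc.}
The letter $k$ denotes a commutative ring. A \emph{dg $k$-algebra} is associative, unital, and homologically graded. We regard it as an object of the $\infty$-category of $\mathbb E_1$-algebras over $k$, and write $\pi_*$ for its homology. Tensor products are derived unless we say otherwise. A spectrum is \emph{$q$-connective} if $\pi_j=0$ for $j<q$, and \emph{bounded} if only finitely many $\pi_j$ are non-zero.

A \emph{localising invariant over $k$} is a functor $E$ from small, idempotent complete, $k$-linear stable $\infty$-categories to spectra which takes exact sequences to fibre sequences. It need not preserve filtered colimits. We evaluate it on algebras and schemes through their perfect complexes, and write $E_n=\pi_nE$. For a map $p:P\to P'$ of dg algebras we put $E(p):=\fib(E(P)\to E(P'))$. $K$-theory is non-connective, and $\HH^k$, $\HC^k$ are derived.

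\section{Towers of algebras and localising invariants}\label{sec_towers}

We first state the two theorems from the literature on which the paper rests.

\begin{theorem}[Waldhausen {\cite[Props.~1.1, 1.2]{Waldhausen}}]\label{thm_W}
Let $p:P\to P'$ be a map of connective dg rings whose fibre is $q$-connective, where $q\ge1$. Let $M$ be the $\pi_0P$-bimodule $\pi_q\fib(p)$. Then $K(p)$ is $(q+1)$-connective, and there is a natural isomorphism $\pi_{q+1}K(p)\cong M/[\pi_0P,M]$.
\end{theorem}

The same statement holds for $\Sigma\THH$ and, for $k$-algebras, for $\Sigma\HH^k$. Indeed, the relative cyclic bar construction is levelwise $q$-connective, and its $\pi_q$ is read off from simplicial degrees $0$ and $1$. Taking homotopy orbits gives the statement for $\Sigma\HC^k$. It holds for $\TC$ by \cite{DGM}.

\begin{definition}
A localising invariant $E$ over $k$ is \emph{connective} if $E(p)$ is $(q+1)$-connective whenever $p$ is a map of connective dg $k$-algebras with $q$-connective fibre and $q\ge1$.
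\end{definition}

This is the condition of $1$-connectivity from \cite{LT}. It holds for the five invariants just mentioned.

\begin{theorem}[Land--Tamme {\cite[Main Thm.\ and \S1]{LT}}]\label{thm_LT}
To a homotopy cartesian square of dg $k$-algebras
\[\xymatrix@=6mm{A\ar[r]\ar[d]&B\ar[d]\\A'\ar[r]&B'}\]
there is naturally associated a second square, with $B'$ replaced by a dg $k$-algebra $C$, which maps to the first and has the following properties.
\begin{enumerate}\itemsep0pt
\item[(i)] Every localising invariant over $k$ takes the second square to a cartesian square.
\item[(ii)] The induced map $A'\otimes_AB\to C$ is an equivalence of spectra.
\item[(iii)] $\Perf(C)$ is the idempotent completion of the quotient by $\Perf(A)$ of the lax pullback of $\Perf(A')\to\Perf(B')\leftarrow\Perf(B)$.
\end{enumerate}
\end{theorem}

The theorem is formulated in \cite{LT} for ring spectra. For a square of $k$-algebras, all the categories and functors in its proof are $k$-linear, which gives the version above.

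\begin{lemma}\label{lem_LT}
In Theorem~\ref{thm_LT}, put $J=\fib(A\to A')$ and $Q=\cofib(A\to B)$. Then there are natural equivalences
\[\fib\big(E(A\to A')\to E(B\to B')\big)\simeq\Omega E(C\to B'),\qquad \fib(C\to B')\simeq\Sigma J\otimes_AQ.\]
\end{lemma}
\begin{proof}
The first follows from $E(A\to A')\simeq E(B\to C)$. For the second, $\fib(B\to C)\simeq J\otimes_AB$ and $\fib(B\to B')\simeq J$. So $\fib(C\to B')$ is the suspension of the fibre of $J\otimes_AB\to J$. This last map has the section $J\otimes_AA\to J\otimes_AB$, whose cofibre is $J\otimes_AQ$.
\end{proof}

\begin{definition}
A tower of spectra $\{F_r\}_{r\ge1}$ is \emph{uniformly null} if there is a $c$ such that $F_{r+c}\to F_r$ is null-homotopic for all $r$. It is \emph{linearly null} if there is a $c$ such that $\pi_nF_{r+c\max(n,1)}\to\pi_nF_r$ is zero for all $r$ and all $n\in\Z$.
\end{definition}

Uniformly null towers are linearly null. Both classes are closed under shifts and retracts. They are also closed under extensions: in a fibre sequence of towers $F'\to F\to F''$, the sum of constants for $F'$ and $F''$ is a constant for $F$. We use these facts freely. All constants below are computed from the algebras involved, and so are independent of the invariant $E$.

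Let $p:P\to P'$ and $q:S\to S'$ be maps of dg algebras. A morphism $p\to q$ is a commutative square. A \emph{diagonal} for it is a map $P'\to S$ under $P$ and over $S'$. If a diagonal exists, then $p\to q$ factors through the identity map of $P'$, and so $E(p)\to E(q)$ is null-homotopic.

The next lemma is a relative form of Andr\'e's cell attachment argument \cite[Lem.~X.6]{Andre}; compare \cite[App.~B]{Morrow}.

\begin{lemma}\label{lem_cells}
Let $0\le a\le b$, and let $p_a\to p_{a+1}\to\cdots\to p_{b+1}$ be morphisms between maps $p_j:P_j\to P_j'$ of connective dg $k$-algebras. Put $F_j=\fib(p_j)$. Assume that $F_a$ is $a$-connective and that $\pi_jF_j\to\pi_jF_{j+1}$ is zero for $a\le j\le b$.
\begin{enumerate}\itemsep0pt
\item[(i)] If $E$ is connective, then $\pi_nE(p_a)\to\pi_nE(p_{b+1})$ is zero for $n\le b+1$.
\item[(ii)] If $\pi_jF_{b+1}=0$ for $j>b$, then $p_a\to p_{b+1}$ has a diagonal.
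\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the diagram commutes strictly, that each $p_j$ is surjective, and that $P_a$ is cofibrant. We construct factorisations
\[P_a=T_a\To T_{a+1}\To\cdots\To P_a'\]
such that $G_j:=\fib(T_j\to P_a')$ is $j$-connective. Each element of $\pi_jG_j$ is represented by a $j$-cycle $z\in T_j$ and an element $w\in P_a'$ whose boundary is the image of $z$. To form $T_{j+1}$, freely adjoin for each of them a variable $t$ of degree $j+1$, with $dt=z$ and $t\mapsto w$. Since $T_{j+1}/T_j$ is $(j+1)$-connective, $\pi_iG_j\to\pi_iG_{j+1}$ is surjective for $i\le j$. It is zero for $i=j$ by construction, so $G_{j+1}$ is $(j+1)$-connective.

Next we construct maps $\ell_j:T_j\to P_j$ under $P_a$ and over $P_j'$, for $a\le j\le b+1$. Let $\ell_a$ be the identity. Given $\ell_j$ and a variable $t$ as above, choose $u\in P_j$ lifting the image of $w$ in $P_j'$. Then $\ell_j(z)-du$ is a $j$-cycle in $\ker p_j$. By hypothesis its image in $P_{j+1}$ equals $dv$ for some $v\in\ker p_{j+1}$. Put $\ell_{j+1}(t)=u+v$.

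(i): The map $\ell_{b+1}$ is a diagonal for the morphism from $P_a\to T_{b+1}$ to $p_{b+1}$. Also, $E(T_{b+1}\to P_a')$ is $(b+2)$-connective, so $\pi_nE(P_a\to T_{b+1})\to\pi_nE(p_a)$ is surjective for $n\le b+1$. The claim follows.

(ii): For $j>b$, every $j$-cycle in $\ker p_{b+1}$ is a boundary there. Hence the same procedure extends $\ell_{b+1}$ to $\varinjlim_jT_j\simeq P_a'$ without changing the target.
\end{proof}

\begin{corollary}\label{cor_cells}
Let $\{p_r\}_r$ be a tower of maps of connective dg $k$-algebras with connective fibres $F_r$. Suppose that $F_{r+e}\to F_r$ is zero on all homotopy groups, for all $r$.
\begin{enumerate}\itemsep0pt
\item[(i)] If all the $\pi_*F_r$ are concentrated in degrees $a,\dots,b$, where $0\le a\le b$, then $p_{r+(b-a+1)e}\to p_r$ has a diagonal. So $\{E(p_r)\}_r$ is uniformly null for every $E$.
\item[(ii)] If $E$ is connective, then $\{E(p_r)\}_r$ is linearly null.
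\item[(iii)] If $E$ is connective and the $F_r$ are $1$-connective, then $\pi_{n+1}E(p_{r+ne})\to\pi_{n+1}E(p_r)$ is zero for all $n\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem_cells} to every $e^{\rm th}$ term of the tower. For (ii) take $(a,b)=(0,\max(n,1)-1)$. For (iii) take $(a,b)=(1,n)$ if $n\ge1$; the groups vanish if $n=0$.
\end{proof}

\section{The sharp bound for commutative, Noetherian rings}\label{sec_noeth}

Fix $d\ge1$ and put
\[R=\Z[x_1,\dots,x_d],\qquad\m=(x_1,\dots,x_d),\qquad R_r=R/\m^r\quad(r\ge0).\]
Recall that $\m^r$ has a graded free resolution of length at most $d-1$ whose $i^{\rm th}$ term is generated in degree $r+i$ \cite{BE}. In particular, $\Tor_i^R(R_r,-)=0$ for $i>d$. We need two standard facts.

\begin{lemma}\label{lem_linear}
Let $N$ be a complex of $R$-modules.
\begin{enumerate}\itemsep0pt
\item[(i)] If $N$ is equivalent to a complex of $R/\m$-modules, then $\m^{r+1}\otimes_RN\to\m^r\otimes_RN$ is null-homotopic for all $r\ge0$.
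\item[(ii)] If $N$ is bounded and $\pi_*N$ is killed by a power of $\m$, then $\{\m^r\otimes_RN\}_r$ is uniformly null.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $\m^{r+1}\subseteq\m^r$ to a graded map of the above resolutions. Its matrix entries are linear forms, so it vanishes modulo $\m$. This proves (i). In (ii), $N$ is a finite iterated extension of complexes as in (i).
\end{proof}

\begin{lemma}\label{lem_Rees}
Let $M$ be a finitely generated module over a commutative, Noetherian $R$-algebra $S$. There is an $e\ge0$ such that $\Tor_i^R(R_{r+e},M)\to\Tor_i^R(R_r,M)$ is zero for all $i\ge1$ and $r\ge0$.
\end{lemma}
\begin{proof}
We may fix $i\in\{1,\dots,d\}$. Make $H=\bigoplus_r\Tor_i^R(R_r,M)$ a graded $S[T_1,\dots,T_d]$-module by letting $T_j$ act through $x_j:R_r\to R_{r+1}$. It is a submodule of $\Tor_{i-1}^R(\bigoplus_r\m^r,M)$. The latter is finitely generated, as one sees by resolving the Rees algebra by finite free $R[T_1,\dots,T_d]$-modules.

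So $H$ is generated in degrees $\le e$ for some $e$. Then $H_{r+e}$ is spanned by the images of $H_e$ under the maps $R_e\to R_{r+e}$ given by monomials of degree $r$. Each of these maps has zero composite with $R_{r+e}\to R_r$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm_bound}
Let $I=(x_1,\dots,x_d)$ be an ideal of a commutative, Noetherian ring $S$. Let $e$ satisfy the conclusion of Lemma~\ref{lem_Rees} for $M=I$, and put $c=2de$. Let $A\to B$ be a homomorphism of $k$-algebras which is an excision situation for $I$, and let $E$ be a connective localising invariant over $k$. Then
\[E_n(A,B,I^{r+n+c})\To E_n(A,B,I^r)\]
is zero for all $n\ge0$ and $r\ge1$.
\end{theorem}

If $d=1$ and $x_1$ is a non-zero-divisor, then the groups in Lemma~\ref{lem_Rees} vanish, so we may take $e=c=0$.

\begin{proof}
\emph{Step 1: derived thickenings.} The elements $x_i\in I$ commute with one another, so they define a homomorphism $R\to A$. Its image need not be central. Nevertheless, left multiplication by any $a\in A$ on $I$ is $R$-linear, since commutativity of $I$ gives
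\[x_i(ay)=(ay)x_i=a(x_iy)\qquad(y\in I).\]
Right multiplication by $a$ is $R$-linear by associativity.

For $r\ge1$, choose a resolution $P^{(r)}\to R_{r-1}$ by a dg $R$-algebra which is freely generated by variables of positive degree. Choose maps $P^{(r+1)}\to P^{(r)}$ lifting the projections. Then $P^{(r)}\otimes_RI$ is a non-unital dg ring, equal to $I$ in degree $0$. By the previous paragraph it is an $A$-bimodule, compatibly with its product and differential. Replacing $I$ by $A$ in degree $0$ therefore gives a dg $k$-algebra
\[A_r:=\big(A\longleftarrow P^{(r)}_1\otimes_RI\longleftarrow P^{(r)}_2\otimes_RI\longleftarrow\cdots\big).\]
These form a tower under $A$. Since $\m^{r-1}I=I^r$, we have
\[\pi_0A_r=A/I^r,\qquad\pi_iA_r=\Tor_i^R(R_{r-1},I)\quad(i\ge1).\]
The positive-degree part of $P^{(r)}$ is a shifted free resolution of $\m^{r-1}$. Hence, as towers of right $A$-modules,
\[\fib(A\to A_r)\simeq\m^{r-1}\otimes_RI.\]
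Define $B_r$ in the same way. The square formed by $A,B,A_r,B_r$ is homotopy cartesian, because $A_r/A=B_r/B$. Let $C_r\to B_r$ be its Land--Tamme ring, and put $F_r=\fib(E(A\to A_r)\to E(B\to B_r))$.

\emph{Step 2: the map $\pi_nF_{r+n}\to\pi_nF_r$ is zero.} Put $Q=\cofib(A\to B)$ and $N=\Sigma I\otimes_AQ$. Lemma~\ref{lem_LT} gives
\[F_r\simeq\Omega E(C_r\to B_r),\qquad\fib(C_r\to B_r)\simeq\m^{r-1}\otimes_RN,\]
and the last spectrum is $1$-connective.

Now $Q\simeq\cofib(A/I\to B/I)$ is a complex of left $A/I$-modules. So the map $Q\to A/I\otimes_AQ$, whose cofibre is $N$, is split by the action map. It follows that
\[N\simeq\fib(A/I\otimes_AQ\to Q)\]
as left $A$-modules. The right side is a complex of $A/I$-modules, and $R\to A/I$ factors through $R/\m$. By Lemma~\ref{lem_linear}(i), every transition map of the tower $\{\fib(C_r\to B_r)\}_r$ is therefore null-homotopic. Corollary~\ref{cor_cells}(iii) proves the claim.

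\emph{Step 3: comparison with the classical thickenings.} There is a fibre sequence of towers
\[F_r\To E(A,B,I^r)\To G_r,\qquad G_r:=\fib\big(E(A_r\to A/I^r)\to E(B_r\to B/I^r)\big).\]
The fibres of $A_r\to A/I^r$ and $B_r\to B/I^r$ have homotopy only in degrees $1,\dots,d$, and this homotopy is killed by $e$ transition maps. By Corollary~\ref{cor_cells}(i), both towers in the definition of $G_r$ are uniformly null with constant $de$. Hence $G_{r+c}\to G_r$ is null-homotopic for all $r$.

The image of $E_n(A,B,I^{r+n+c})$ in $E_n(A,B,I^{r+n})$ therefore lifts to $\pi_nF_{r+n}$. By Step 2 it vanishes in $E_n(A,B,I^r)$.
\end{proof}

\subsection{The lower bound}
In this subsection tensor products are underived.

\begin{theorem}\label{thm_sharp}
Let $V\neq0$ be a finite-dimensional $\Q$-vector space. Form the trivial square-zero extensions
\[A=\Q[x]\oplus xV[x]\ \subseteq\ B=\Q[x]\oplus V[x],\]
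and put $I=xB$. Let $n\ge0$, and assume that $\dim V\ge2$ or that $n$ is even. Then, for $s\ge r\ge1$, the map $K_n(A,B,I^s)\to K_n(A,B,I^r)$ is zero if and only if $s\ge r+n$.
\end{theorem}
\begin{proof}
As $x$ is a non-zero-divisor of $B$, Theorem~\ref{thm_bound} gives the vanishing for $s\ge r+n$.

Let $M$ be a module over a commutative $\Q$-algebra $S$. Goodwillie's theorem \cite{Goodwillie} gives a natural isomorphism
\[K_{n+1}(S\oplus M)\cong K_{n+1}(S)\oplus\HC_n^\Q(S\oplus M,M).\]
Compute cyclic homology by Connes' complex, and grade it by the number of tensor factors lying in $M$. The part of weight $n+1$ vanishes in degrees below $n$. In degree $n$ it is $M^{\otimes_\Q(n+1)}/(1-t)$, where $t$ is $(-1)^n$ times the cyclic permutation. The boundaries from degree $n+1$ impose $S$-linearity. Hence $M^{\otimes_S(n+1)}/(1-t)$ is a direct summand of $K_{n+1}(S\oplus M)$, naturally in $(S,M)$.

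Suppose that $M=L\otimes_\Q V$ with $L$ a cyclic $S$-module. Permutations act trivially on the tensor powers of $L$, so the summand is
\[L^{\otimes_S(n+1)}\otimes_\Q W,\qquad W:=V^{\otimes(n+1)}/(1-t).\]
We have $W\neq0$. Indeed, if $n$ is even then $v^{\otimes(n+1)}$ survives for $v\ne0$, and if $u,v$ are independent then $u^{\otimes n}\otimes v$ survives.

The four rings on the left below are all of this form, and the corresponding summands are shown on the right:
\[\xymatrix@R=6mm{A\ar[r]\ar[d]&B\ar[d]\\A/I^r\ar[r]&B/I^r}\qquad\qquad
\xymatrix@R=6mm{W[x]\ar[r]^{x^{n+1}}\ar[d]&W[x]\ar[d]\\W[x]/x^{r-1}\ar[r]^{x^{n+1}}&W[x]/x^r.}\]
The induced map on the vertical kernels of the right square has cokernel $x^rW[x]/x^{r+n}W[x]$. Compatibly in $r$, this group is thus a quotient of
\[\operatorname{coker}\big(K_{n+1}(A,I^r)\to K_{n+1}(B,I^r)\big)\subseteq K_n(A,B,I^r).\]
Its transition map from level $s$ to level $r$ is non-zero when $r\le s<r+n$.
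\end{proof}

\section{The converse: pro excision implies pro Tor-unitality}\label{sec_converse}

We begin by adding two conditions to Morrow's list of equivalent forms of pro Tor-unitality.

\begin{lemma}\label{lem_Tor}
For an ideal $I$ of a ring $A$, the following are equivalent:
\begin{enumerate}\itemsep0pt
\item[(i)] $I$ is pro Tor-unital.
\item[(ii)] $\{\Tor_j^A(A/I^r,A/I)\}_r=0$ for all $j>0$.
\item[(iii)] $\{\Tor_j^A(A/I^r,N)\}_r=0$ for all $j>0$ and all left modules $N$ killed by a power of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii) is a case of \cite[Cor.~1.12]{Morrow}.

(ii)$\Rightarrow$(iii): By d\'evissage we may assume that $IN=0$. Now use the spectral sequence
\[\Tor_p^{A/I}(\Tor_q^A(A/I^r,A/I),N)\Longrightarrow\Tor_{p+q}^A(A/I^r,N).\]
The terms with $q>0$ are pro zero, and those with $q=0<p$ vanish.

(iii)$\Rightarrow$(i): The map $\Tor_j^A(A/I^s,A/I^s)\to\Tor_j^A(A/I^r,A/I^r)$ factors through the group $\Tor_j^A(A/I^s,A/I^r)$. It is therefore zero for $j>0$ and $s\gg r$. By \cite[Thm.~0.2]{Morrow}, this vanishing is equivalent to (i).
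\end{proof}

The test situation in the next theorem is the one used for Hochschild homology by Wodzicki \cite{Wodzicki} and in \cite[\S3.2]{Morrow}.

\begin{theorem}\label{thm_converse}
Let $I$ be a non-unital $k$-algebra, and let $E$ be one of $K$, $\Sigma\HH^k$, $\Sigma\HC^k$, $\Sigma\THH$. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item[(i)] $I$ is pro Tor-unital.
\item[(ii)] $\{E_n(A,B,I^r)\}_r=0$ for all $n$, in every excision situation of $k$-algebras for $I$.
\item[(iii)] $\{E_n(A,B,I^r)\}_r=0$ for all $n$, where $A=k\ltimes I$ and $B=A\oplus k$ is the trivial square-zero extension by $A/I=k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is known, by \cite[Thm.~3.1]{GH11} and \cite[Thms.~0.5, 0.6]{Morrow}, and (ii)$\Rightarrow$(iii) is trivial.

Assume (iii), and let $C_r$ be the Land--Tamme ring of the square formed by $A,B,A/I^r,B/I^r$. By Lemma~\ref{lem_LT},
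\[\pi_0C_r=B/I^r,\qquad\pi_qC_r=\Tor_{q-1}^A(I^r,k)=\Tor_q^A(A/I^r,A/I)\quad(q\ge1).\]
By Lemma~\ref{lem_Tor}, it suffices to show that $M_r:=\pi_qC_r$ is pro zero for each $q\ge1$. We use induction on $q$.

For each $r$, the morphism from $\tau_{<q}C_s\to B/I^s$ to $\tau_{<q}C_r\to B/I^r$ has a diagonal when $s\gg r$. This is trivial for $q=1$, and otherwise follows from the inductive hypothesis and Lemma~\ref{lem_cells}(ii). Hence all pro homotopy groups of $\{E(\tau_{<q}C_r\to B/I^r)\}_r$ vanish. Lemma~\ref{lem_LT} and Theorem~\ref{thm_W} now give
\[0=\{E_q(A,B,I^r)\}_r\cong\{\pi_{q+1}E(C_r\to\tau_{<q}C_r)\}_r\cong\{M_r/[B,M_r]\}_r.\]

Let $\n$ be the kernel of the augmentation $B\to k$. Since $k$ acts centrally on $M_r$, we have $[B,M_r]\subseteq\n M_r+M_r\n$. So for every $r$ there is an $s$ such that $M_s$ maps into $\n M_r+M_r\n$. The transition maps are maps of $B$-bimodules, so we may iterate. For $s\gg r$, we find that $M_s$ maps into
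\[\sum_{i+j=2r+2}\n^iM_r\n^j.\]
This sum is zero, because $\n^{r+1}\subseteq I^r$ kills $M_r$ on both sides.
\end{proof}

Let $I=(x_1,\dots,x_d)$ be an ideal of a commutative ring $A$, and let $\Kos_m$ be the Koszul complex on $x_1^m,\dots,x_d^m$. Recall that $I$ is \emph{weakly proregular} if $\{H_j(\Kos_m)\}_m=0$ for all $j>0$ \cite{PSY}. For $I=(x)$, this says that the $x$-power torsion of $A$ has bounded exponent.

\begin{corollary}\label{cor_wpr}
A finitely generated ideal $I$ of a commutative ring $A$ satisfies pro excision in $K$-theory if and only if it is weakly proregular.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_converse} with $k=\Z$, we must compare weak proregularity with the conditions of Lemma~\ref{lem_Tor}. Suppose that $I$ is weakly proregular. Then $\{\Kos_m\}_m\to\{A/I^m\}_m$ induces isomorphisms on pro homology. Hence
\[\{\Tor_j^A(A/I^m,A/I)\}_m\cong\{H_j(\Kos_m\otimes_AA/I)\}_m=0\qquad(j>0).\]

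Conversely, assume condition (iii) of the lemma, and fix $m,j\ge1$. The homology of $\Kos_m$ is killed by a power of $I$, so
\[H_j(\Kos_m)\To\{H_j(A/I^r\otimes_A\Kos_m)\}_r\]
is an isomorphism of pro groups. In particular, it is injective at some level $r$. In positive degrees, $\Kos_{m+r}\to\Kos_m$ vanishes modulo $I^r$. It therefore induces zero on $H_j$.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{intro_bound} cannot be chosen independently of $I$. Indeed, any commutative non-unital ring $I$ is the filtered union of its finitely generated subrings $I'$, each of which is an ideal of the Noetherian ring $\Z\ltimes I'$. A universal constant would pass to the colimit and give condition (iii) of Theorem~\ref{thm_converse} for $I$. This contradicts Corollary~\ref{cor_wpr}.
\end{remark}

\section{Abstract blow-ups}\label{sec_blowup}

The aim of this section is the following result.

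\begin{theorem}\label{thm_blowup}
Let $Y\to X\supseteq Z$ be an abstract blow-up of Noetherian $k$-schemes, and let $E$ be a localising invariant over $k$.
\begin{enumerate}\itemsep0pt
\item[(i)] If $E$ is connective, then $\{E(X,Y,Z_r)\}_r$ is linearly null.
\item[(ii)] If $k$ is regular Noetherian, $X$ is of finite type over $k$, and $X\setminus Z$ is smooth over $k$, then $\{E(X,Y,Z_r)\}_r$ is uniformly null.
\end{enumerate}
In both cases the constant is independent of $E$.
\end{theorem}

We keep the notation $R$, $\m$, $R_r$ of Section~\ref{sec_noeth}. For a $k[x_1,\dots,x_d]$-linear category $\mathcal C$, put
\[\Phi_r(\mathcal C):=\fib\big(E(\mathcal C)\to E(\mathcal C\otimes_RR_r)\big),\qquad\Phi:=\{\Phi_r\}_{r\ge1}.\]
Base change preserves exact sequences, so each $\Phi_r$ is a localising invariant over $k[x_1,\dots,x_d]$.

\subsection{The case of one element}
In this subsection $d=1$ and $R=\Z[x]$. We write $C\dq x^r:=C\otimes_RR_r$.

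\begin{lemma}\label{lem_torsion}
Let $C$ be a dg $k[x]$-algebra and let $e\ge1$.
\begin{enumerate}\itemsep0pt
\item[(i)] If $C$ and $E$ are connective and $x^e=0$ in $\pi_0C$, then $\Phi(C)$ is linearly null.
\item[(ii)] If $x^e:C\to C$ is null-homotopic as a map of $C\otimes_kC^\op$-modules, then $\Phi(C)$ is uniformly null.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The fibres of $C\to C\dq x^r$ form the tower $\cdots\xrightarrow{x}C\xrightarrow{x}C$. Apply Corollary~\ref{cor_cells}(ii).

(ii): The functor $C\otimes_R-$, from complexes of $R$-modules to $C$-bimodules over $k$, is monoidal and preserves colimits. Its right adjoint $\mathcal Z=R\!\Hom_{C\otimes_kC^\op}(C,-)$ is thus lax monoidal, and the adjunction passes to algebra objects. An algebra in $C$-bimodules gives a dg $k$-algebra under $C$.

By hypothesis $x^e=0$ in $\pi_0\mathcal Z(C)$. So Proposition~\ref{prop_MC}(i) provides a map $R_{2e}\to\mathcal Z(C)$ of dg $R$-algebras. It is adjoint to a map $C\dq x^{2e}\to C$ under $C$. For $r\ge2e$, consider the identity of $C\dq x^r$ and the composite
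\[C\dq x^r\To C\dq x^{2e}\To C\To C\dq x^r.\]
They are adjoint to two maps $R_r\to\mathcal Z(C\dq x^r)$. The target receives a map from $\mathcal Z(C)$, so $x^e=0$ in its $\pi_0$. By Proposition~\ref{prop_MC}(ii), the two maps become homotopic on $R_{r+e}$.

Hence $C\dq x^{r+e}\to C\dq x^r$ factors through $C$ as a map of dg $k$-algebras under $C$. So $\Phi_{r+e}(C)\to\Phi_r(C)$ is null-homotopic for $r\ge2e$, and the constant $3e$ works for all $r$.
\end{proof}

Call a module $M$ over a dg $k[x]$-algebra \emph{$x$-perfect} if $x^N:M\to M$ factors through a perfect module for some $N$. Equivalently, $x$ is nilpotent on $M$ in the Verdier quotient by the perfect modules. So the $x$-perfect modules form a thick subcategory. They are preserved by $k[x]$-linear functors which preserve perfect modules.

For bimodules over $k$, we let $x$ act from the left. We say that a dg $k[x]$-algebra $B$ is \emph{$x$-smooth} if $B$ is $x$-perfect over $B\otimes_kB^\op$.

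\begin{lemma}\label{lem_smooth}
Suppose that $k$ is regular Noetherian. Let $B$ be a commutative $k$-algebra of finite type, and let $x\in B$ be such that $B[1/x]$ is smooth over $k$. Then $B$ is $x$-smooth.
\end{lemma}
\begin{proof}
The ring $B$ is a perfect module over a polynomial $k$-algebra, so it has finite Tor-dimension over $k$. Hence $B\otimes_kB$ is bounded. Its homotopy groups are finitely generated over the Noetherian ring $\pi_0(B\otimes_kB)$. So the module $B$ is pseudo-coherent: for every $q$ there is a cofibre sequence $P\to B\to M$ with $P$ perfect and $M$ $q$-connective. Here $M$ is bounded, since $P$ and $B$ are.

Put $U=\Spec B[1/x]$. After inverting $x$, the module $B$ becomes the structure sheaf of the graph $U\to U\times_k\Spec B$. The graph is closed, and it is the diagonal of the open subscheme $U\times_kU$. It is thus a regular immersion, so $B[1/x]$ is perfect over $(B\otimes_kB)[1/x]$.

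For large $q$, the map $B\to M$ therefore vanishes after inverting $x$. Since $B$ is pseudo-coherent and $M$ is bounded, $\Hom(B,M)[1/x]=\Hom(B,M[1/x])$. So some $x^N$ kills the map $B\to M$, and $x^N:B\to B$ lifts to $P$.
\end{proof}

\begin{proposition}\label{prop_affine}
Let $A\to B$ be a map of connective dg $k[x]$-algebras. Assume that its fibre $F$ is connective and bounded, and that $\pi_*F$ is killed by a power of $x$.
\begin{enumerate}\itemsep0pt
\item[(i)] If $E$ is connective, then $\Phi(A\to B)$ is linearly null.
\item[(ii)] If $B$ is $x$-smooth, then $\Phi(A\to B)$ is uniformly null.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D_r$ be the homotopy pullback $B\times_{B\dq x^r}A\dq x^r$, a connective dg $k[x]$-algebra. The fibres of $A\to D_r$ form the tower $\cdots\xrightarrow{x}F\xrightarrow{x}F$. By Corollary~\ref{cor_cells}(i), applied over $k[x]$, there are an $s$ and a map $D_s\to A$ under $A$ and over $D_1$. Thus $A$ is a retract of $D_s$ among dg $k[x]$-algebras mapping to $B$. So $\Phi(A\to B)$ is a retract of $\Phi(D_s\to B)$.

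Put $A'=A\dq x^s$ and $B'=B\dq x^s$. Let $C$ be the Land--Tamme ring, over $k[x]$, of the square formed by $D_s,B,A',B'$. Applying Theorem~\ref{thm_LT}(i) to each $\Phi_r$ gives
\[\Phi(D_s\to B)\simeq\Phi(A'\to C).\]
It is now enough to treat $\Phi(A')$ and $\Phi(C)$. Both algebras are connective, and $x^s=0$ in $\pi_0A'$, hence also in $\pi_0C$. So Lemma~\ref{lem_torsion}(i) proves (i).

For (ii) we check the hypothesis of Lemma~\ref{lem_torsion}(ii). It holds for $A'$, which is a $k[x]/x^s$-algebra. For $C$ we adapt the usual argument that smoothness is preserved by gluing and by localisation; compare \cite{LS}.

The lax pullback in Theorem~\ref{thm_LT}(iii) is generated by the objects $(0,B,0)$ and $\Omega(A',0,0)$. It is thus $\Perf(T)$, where
\[T=\begin{pmatrix}B&B'\\0&A'\end{pmatrix}.\]
Let $\epsilon,\epsilon'\in T$ be the idempotents corresponding to $B$ and $A'$. There is a cofibre sequence of $T$-bimodules
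\[T\epsilon\otimes_BB'\otimes_{A'}\epsilon'T\To(T\epsilon\otimes_B\epsilon T)\oplus(T\epsilon'\otimes_{A'}\epsilon'T)\To T.\]
The three tensor products are induced from the bimodules $B'$, $B$, and $A'$. The bimodule $B$ is $x$-perfect by assumption. The other two are $x$-perfect because $x^s$ is null-homotopic on them. Hence $T$ is $x$-smooth.

The functor $\Perf(T)\to\Perf(C)$ is a $k[x]$-linear Verdier localisation up to retracts. Extension of scalars along it preserves perfect bimodules. It takes the diagonal bimodule to the diagonal bimodule, since restriction of modules along it is fully faithful. So $C$ is $x$-smooth: some $x^N:C\to C$ factors through a perfect $C\otimes_kC^\op$-module $P$.

Finally, $x^s$ is null-homotopic on the free module $C\otimes_kC^\op$. So $x$ is nilpotent on $P$, and therefore on the bimodule $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_blowup}}

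We use three standard geometric facts.
\begin{enumerate}
\item[(a)] Localising invariants have the Mayer--Vietoris property for finite open covers of Noetherian derived schemes \cite[App.~A]{CMNN}.
\item[(b)] An abstract blow-up $Y\to X$ is dominated by the blow-up of $X$ along some centre supported in $Z$ (\cite{RG}; see \cite[Tag 081T]{Stacks}).
\item[(c)] Let $y_1,\dots,y_m$ be elements of a commutative ring $A$, and let $A\dq y$ be their Koszul algebra. Let $\tilde Y$ be the derived pullback of $\Bl_0\mathbb A^m_\Z$ along $y:\Spec A\to\mathbb A^m_\Z$. Then $\Perf(\tilde Y)$ has an $A$-linear semi-orthogonal decomposition into $\Perf(A)$, embedded by pullback, and $m-1$ copies of $\Perf(A\dq y)$ (\cite[\S3]{KST}, \cite{Khan}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_blowup}]
Let ``null'' mean linearly null in case (i), and uniformly null in case (ii). The hypotheses of (ii) are preserved by all the reductions below.

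\emph{Step 1: reduction to blow-ups.} By (a) we may assume that $X$ is affine. Let $I$ be the ideal of $Z$, and let $J$ be the ideal of a centre as in (b). Then $X'=\Bl_{IJ}X$ maps to $Y$. It is also the blow-up of $Y$ along $IJ\mathcal O_Y$. This follows from the universal property, since $Y\to X$ is separated and is an isomorphism outside $V(IJ)=Z$.

There is a fibre sequence
\[E(X,Y,Z_r)\To E(X,X',Z_r)\To E(Y,X',Y\times_XZ_r),\]
so it suffices to treat $X'\to X$ and $X'\to Y$. Each of these is obtained by blowing up $I$ and then $J$, and after the first blow-up $I$ is locally principal. We use the analogous fibre sequences, and localise again. We may then assume that $X=\Spec A$ and $Y=\Bl_JX$, where $V(J)\subseteq V(I)$, and where either $J=I$ or $I$ is principal.

Choose generators $x_1,\dots,x_d$ of $I$ and $y_1,\dots,y_m$ of $J$. In the first case take the same generators for both ideals. In the second take $d=1$. Define $\Phi$ using the $x_i$.

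\emph{Step 2: passage to derived thickenings.} Let $S$ be a commutative, Noetherian $k[x_1,\dots,x_d]$-algebra. By Lemma~\ref{lem_Rees} and Corollary~\ref{cor_cells}(i), the tower $\{E(S\otimes_RR_r\to S/\m^rS)\}_r$ is uniformly null. Using (a), we deduce that the maps of towers
\[\Phi_r(X)\To E(X,Z_r),\qquad\Phi_r(Y)\To E(Y,Y\times_XZ_r)\]
have uniformly null cofibres. It therefore suffices to show that $\Phi(X)\to\Phi(Y)$ has null fibre. This map factors through $\Phi(\tilde Y)$, with $\tilde Y$ as in (c).

\emph{Step 3: the derived blow-up.} Compare here the result of Antieau reproduced in \cite{KeST}. By (c), the cofibre of $\Phi(X)\to\Phi(\tilde Y)$ is a sum of copies of $\Phi(A\dq y)$. The algebra $A\dq y$ is bounded, and its homotopy is killed by a power of $\m$. The fibres of $A\dq y\to(A\dq y)\otimes_RR_r$ are the complexes $\m^r\otimes_R(A\dq y)$. They have homotopy only in degrees $0,\dots,d+m$, and they form a uniformly null tower by Lemma~\ref{lem_linear}(ii). Hence $\Phi(A\dq y)$ is uniformly null by Corollary~\ref{cor_cells}(i).

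\emph{Step 4: the closed immersion $Y\to\tilde Y$.} Apply (a) to the standard charts of $\tilde Y$. It remains to show that $\Phi(\tilde B\to B)$ is null, where $\Spec\tilde B$ is an intersection of standard charts and $\Spec B$ is its preimage in $Y$.

We first reduce to the case where $\Phi$ is defined by a single element $x$. This is already so if $I$ is principal. If $J=I$, then $\tilde B$ is an algebra over a chart $R'$ of $\Bl_\m\Spec R$, on which $\m R'=xR'$ for some $x=x_i$. Apply Lemma~\ref{lem_Rees} with $M=S=R'$, and Corollary~\ref{cor_cells}(i) over $R'$. They show that the tower of maps
\[R'\otimes_RR_r\To R'/x^r=R'\dq x^r\]
has diagonals after a fixed number of steps. These diagonals persist after tensoring over $R'$ with $\tilde B$ or $B$. So replacing $x_1,\dots,x_d$ by $x$ changes $\Phi(\tilde B\to B)$ only by a uniformly null tower.

The ring $\pi_0\tilde B$ is Noetherian and surjects onto $B$. The algebra $\tilde B$ is bounded, with finitely generated homotopy groups. The map $\tilde B\to B$ becomes an equivalence after inverting $x$, because $V(x)$ is the preimage of $Z$. Hence $\tilde B\to B$ satisfies the hypotheses of Proposition~\ref{prop_affine}. In case (ii), $B$ is moreover $x$-smooth by Lemma~\ref{lem_smooth}. The proposition completes the proof.
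\end{proof}

\begin{remark}\label{rem_limits}
Two variants of Theorem~\ref{thm_sharp} mark the limits of Theorem~\ref{thm_blowup}.

First, the coefficient of $n$ in part (i) must depend on the abstract blow-up. Take $\dim V=2$, replace $A$ by $\Q[x]\oplus x^aV[x]$, and let $Z$ be defined by $xA$. The subquotient of the birelative group found in the proof of Theorem~\ref{thm_sharp} becomes $x^rW[x]/x^{r+a(n+1)}W[x]$. So vanishing requires $s\ge r+a(n+1)$.

Secondly, regularity of $X\setminus Z$ does not suffice in part (ii). Take $k=\Q[z]$, $B=k[x,t]/(t^2-z)$, $A=k[x,xt]$, and $I=xB$. Then $A[1/x]=\Q[x^{\pm1},t]$ is regular. The rings $A$, $B$, $A/I^r$, $B/I^r$ are free over $k$, and modulo $z$ they become the rings of Theorem~\ref{thm_sharp} with $\dim V=1$. So the tower is not uniformly null for the invariant $E=K(-\otimes_kk/z)$.
\end{remark}

\appendix
\section{A lifting result for dg algebras}\label{app}

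Here $R=\Z[x]$, and dg algebras may be unbounded in both directions. We prove the result used in Lemma~\ref{lem_torsion}. It is a statement of Hensel type, in the spirit of Elkik's approximation theorem \cite{Elkik}. The resolution in the proof encodes the higher homotopies of Shamash and Eisenbud \cite{Eisenbud}. Related pro constancy properties of the tower $\{R/x^r\}_r$ appear in work of Efimov \cite{Efimov}.

\begin{proposition}\label{prop_MC}
Let $S$ be a dg $R$-algebra with $x^e=0$ in $\pi_0S$.
\begin{enumerate}\itemsep0pt
\item[(i)] There is a map $R/x^{2e}\to S$ in the $\infty$-category of dg $R$-algebras.
\item[(ii)] For every $r\ge1$, any two maps $R/x^r\to S$ in this $\infty$-category become homotopic after composition with $R/x^{r+e}\to R/x^r$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $y$ a power of $x$, let $\Lambda_y=R\langle h_1,h_2,\dots\rangle$, where
\[|h_n|=2n-1,\qquad dh_1=y,\qquad dh_n=-\sum_{i+j=n}h_ih_j\quad(n\ge2).\]
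This is a cofibrant resolution of $R/y$. To see this, filter by weight, giving $h_n$ weight $n$. For $w\ge2$, the graded piece of weight $w$ has a basis indexed by the compositions of $w$. It is a shift of the $(w-1)^{\rm st}$ tensor power of $R\xrightarrow{1}R$, and so is acyclic. The part of weight at most $1$ is $R\xrightarrow{y}R$.

Let $\beta$ be a central variable of degree $-2$, and let $S[[\beta]]$ be the graded power series ring. A map $\phi:\Lambda_y\to S$ is the same as an element $H=\sum_n\phi(h_n)\beta^n\in\beta S[[\beta]]$ of degree $-1$ such that
\[dH+H^2=y\beta.\]
Put $z=x^e$. The projection $R/yz\to R/y$ is represented by $h_n\mapsto z^nh_n$, so composing with it replaces $H(\beta)$ by $H(z\beta)$. We may assume that $S$ is degreewise free over $R$, so that $z$ is a non-zero-divisor on $S[[\beta]]$. Choose $\eta\in S_1$ with $d\eta=z$.

(i): The element $\eta^2$ is a cycle. The equation $g+\eta^2g^2=\beta$ has a solution
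\[g=\beta-\eta^2\beta^2+2\eta^4\beta^3-\cdots\]
whose coefficients are integer multiples of powers of $\eta^2$. So $g$ is a cycle commuting with $\eta$. Then $H=z\eta g$ satisfies $dH+H^2=z^2(g+\eta^2g^2)=z^2\beta$, as required.

(ii): Take $y=x^r$, and let $H,H'$ correspond to the two given maps. Write $H(z\beta)=zG$ and $H'(z\beta)=zG'$, with $G,G'\in\beta S[[\beta]]$. Let $\phi,\phi':\Lambda_{yz}\to S$ be the corresponding maps. Define an operator on $S[[\beta]]$ by
\[\delta(v)=dv+zGv-(-1)^{|v|}zvG'.\]
Both $zG$ and $zG'$ solve the equation with the central right side $yz\beta$, so $\delta^2=0$. We have $\delta(1)=z(G-G')$. Cancelling $z$ shows that $G-G'$ is a $\delta$-cycle.

Direct expansion gives
\[\delta(\eta v)+\eta\,\delta(v)=z\omega v,\qquad\omega:=1+G\eta+\eta G.\]
The element $\omega\in1+\beta S[[\beta]]$ is invertible. The displayed identity shows that left multiplication by $z\omega$ commutes with $\delta$. The same is then true of $\omega$ and of $\omega^{-1}$. So $v=\omega^{-1}(G-G')$ is a $\delta$-cycle, and $\theta:=\eta v\in\beta S[[\beta]]$ satisfies
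\[d\theta+zG\theta-z\theta G'=\delta(\theta)=z\omega v=zG-zG'.\]

Write $\theta=\sum_n\theta_n\beta^n$. Let $\vartheta:\Lambda_{yz}\to S$ be the $R$-linear map of degree $1$ determined by
\[\vartheta(h_n)=\theta_n,\qquad\vartheta(ab)=\vartheta(a)\phi'(b)+(-1)^{|a|}\phi(a)\vartheta(b).\]
The equation for $\theta$ says that $d\vartheta+\vartheta d=\phi-\phi'$ on the generators, and hence everywhere. So $\vartheta$ is a homotopy of dg algebra maps between $\phi$ and $\phi'$.
\end{proof}

\end{document}
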